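\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\it QED}\medskip}

\begin{document}
\title{A Universal Stability Estimate\\ in Stellar Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Rein showed that minimizers of energy-Casimir functionals are
stable steady states of the gravitational Vlasov-Poisson system. We prove
that the distance of a solution from an isotropic minimizer, measured in
their way and up to translations, never exceeds an absolute constant times
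its initial value. One constant serves for all convex Casimir functions and
all masses. The perturbation need be neither small nor symmetric, and the
minimizer need not be unique. For Casimir functions which depend on angular
momentum we obtain the estimate in spherical symmetry with an explicit
constant, and we show that no absolute constant exists in that case.
\end{abstract}

\section{Introduction}

When encounters between individual stars can be ignored, the phase space
density $f=f(t,x,v)\ge0$, $x,v\in\R^3$, of a stellar system obeys the
Vlasov-Poisson system
\[
\partial_tf+v\cdot\nabla_xf-\nabla U_f\cdot\nabla_vf=0,\qquad
U_f=-\frac1{|\cdot|}*\rho_f,\qquad \rho_f=\int f\,dv .
\]
In a static, spherically symmetric potential $U_0$ each star keeps its values of
\[
E=\tfrac12|v|^2+U_0(x),\qquad L=|x\times v|^2 .
\]
Guo and Rein \cite{GR1} found steady states depending on $E$ and $L$ by
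minimizing
\[
\D(f)=J(f)-\frac1{8\pi}\int|\nabla U_f|^2dx,\qquad
J(f)=\iint\Bigl(Q(f,L)+\tfrac12|v|^2f\Bigr)dv\,dx,
\]
over the set $\F_M$ of spherically symmetric $f\ge0$ with mass $M$ and
$J(f)<\infty$. Under five conditions (Q1)--(Q5) on the growth, scaling, and
convexity of $Q$ they proved that a minimizer $f_0$ exists and has a cut-off
energy $E_0<0$. Put
\begin{align*}
d(f,f_0)&=\iint\bigl[Q(f,L)-Q(f_0,L)+(E-E_0)(f-f_0)\bigr]dv\,dx,\\
\dist(f,f_0)&=d(f,f_0)+\frac1{8\pi}\|\nabla U_f-\nabla U_0\|_2^2 .
\end{align*}
Their main theorem says that if $f_0$ is unique, then for each $\epsilon>0$
there is $\delta>0$ such that solutions in $\F_M$ with
$\dist(f(0),f_0)<\delta$ keep $\dist(f(t),f_0)<\epsilon$. The proof is
indirect, and it does not say how $\delta$ depends on $\epsilon$, $Q$, or $M$.

We show that if $Q$ is convex and independent of $L$, then every minimizer
satisfies
\begin{equation}\label{main}
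\inf_{a\in\R^3}\dist\bigl(f(t,\cdot+a,\cdot),f_0\bigr)\le C\,\dist(f(0),f_0),
\qquad t\ge0,
\end{equation}
with an {\em absolute\/} constant $C$ (Theorem~\ref{iso}). The solution may
have any shape and may start at any distance from $f_0$. We only ask that
its mass be at most $2M$. For general $Q(f,L)$ and solutions in $\F_M$ we
prove \eqref{main} with $a=0$ and $C=4+60\Lambda$, where $\Lambda$ bounds the
logarithmic derivative of the mass function of $f_0$ (Theorem~\ref{sym}).
This covers every minimizer constructed in \cite{GR1}, and it gives $C=184$
whenever the density of $f_0$ decreases outwards.

The argument runs as follows. Since $f_0$ may be degenerate or one of
several minimizers, $\D(f)-\D(f_0)$ need not control $\dist(f,f_0)$. We
show that it controls how far a solution can move from {\em its own initial
datum}. After some preliminaries in Section~2, we interpolate in Section~3
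between $f(0)$ and $f(t)$, level set by level set and linearly in the
variable $1/r^2$. The energy is convex along this path. Since the midpoint
cannot do better than a minimizer, solutions in $\F_M$ satisfy
\[
\int_0^Mm\,\Bigl(r(t,m)^{-1/2}-r(0,m)^{-1/2}\Bigr)^2dm
\le5\,\bigl(\D(f(0))-\D(f_0)\bigr),
\]
where $r(t,m)$ is the radius enclosing the mass $m$ at time $t$. To remove
the symmetry we need a remainder term in Riesz' rearrangement inequality.
Such an estimate was conjectured by Guo, cf.\ \cite{BC}. Yan and Yao
\cite{YY} proved it with a constant depending on the maximum and the support
of the density, and showed that it fails with an absolute constant. In
Section~4 we prove that the mean density of an isotropic minimizer grows at
most like $r^{-1/10}$ towards the center, uniformly in $Q$. In Section~5 we
show that this suffices for a uniform remainder term. The stability theorems
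follow in Section~6. Section~7 extends the linear estimate, for bounded
data, to steady states which are not minimizers, such as the King model. It
also shows that the constant cannot be made absolute under (Q1)--(Q5) alone,
and that \eqref{main} fails for the polytropes $(E_0-E)_+^\mu$ with
$3/2<\mu<7/2$.

We end with some comments on earlier work. Global classical solutions are
provided by \cite{LP,P}. For isotropic minimizers the symmetry restriction
was removed in \cite{GR2,R1}, and non-uniqueness is discussed in \cite{S}.
Lemou, M\'ehats, and Rapha\"el proved that continuous, compactly supported
steady states which are strictly decreasing in $E$ are stable against
spherically symmetric perturbations \cite{LMR2}, and against all
perturbations in the isotropic case \cite{LMR3}. Quantitative bounds were
given for polytropes in \cite{LMR1}, for the King model in spherical
symmetry in \cite{GL}, and for general isotropic states, with a square root
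loss, in \cite{LMR3,Le}. These bounds hold in a small neighborhood of the
steady state, with unspecified constants which depend on it. For power laws,
\cite{CLLS} contains a global remainder estimate for the reduced functional,
with a constant obtained by compactness. Our interpolation is a variant of
McCann's displacement interpolation \cite{Mc}. Other radial transports and
interpolations were used for uniqueness questions in \cite{CCH,DYY}. The
convexity we find may be read as a nonlinear form of the Antonov bound for
radial perturbations \cite{DFB}.

\section{Preliminaries; Critical Points of $\D$}

\noindent{\bf Assumptions on Q}: We assume
$Q(f,L)=\int_0^fQ'(\tau,L)\,d\tau$, where
$Q':(0,\infty)^2\to[0,\infty)$ is Borel measurable and nondecreasing in
$\tau$. We call $Q$ {\em isotropic\/} if it does not depend on $L$. In that
case we normalize $Q'(0+)=0$, which changes $\D$ by a multiple of the mass.
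\smallskip

Let $B_r=\{|x|<r\}$ and $m_\rho(r)=\int_{B_r}\rho$, and let $\rho^*$ be the
symmetric decreasing rearrangement of $\rho$. We write
\[
\langle\rho,\sigma\rangle=\iint\frac{\rho(x)\sigma(y)}{|x-y|}\,dx\,dy,\qquad
\|\rho\|^2=\langle\rho,\rho\rangle,\qquad P(\rho)=\tfrac12\|\rho\|^2 ,
\]
so that $P(\rho_f)=\frac1{8\pi}\|\nabla U_f\|_2^2$. If $\sigma$ is
spherically symmetric, Newton's theorem gives
\begin{equation}\label{newton}
\langle\sigma,\rho\rangle=\int_0^\infty m_\sigma(r)\,m_\rho(r)\,\frac{dr}{r^2}.
\end{equation}
We use the bathtub principle and two rearrangement inequalities, cf.\
\cite{LL}. By Riesz' inequality, $\iint k(x-y)\rho(x)\sigma(y)$ does not
decrease when $\rho,\sigma\ge0$ are replaced by $\rho^*,\sigma^*$, if
$k\ge0$ is radially nonincreasing. By the Hardy-Littlewood inequality, the
integral of a product of two nonnegative functions with given distributions
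is largest when they are similarly ordered and smallest when they are
oppositely ordered.

The mass, kinetic energy, and Casimir functional are denoted by $M(f)$,
$K(f)$, and $\Ca(f)=\iint Q(f,L)$. Thus $J=\Ca+K$, the energy is $\Ha=K-P$,
and $\D=\Ca+\Ha$. A {\em state\/} is a function $f\ge0$ for which $M(f)$,
$J(f)$, $P(\rho_f)$ are finite. A {\em minimizer\/} is an $f_0\in\F_M$ with
$\D(f_0)=\D_M:=\inf_{\F_M}\D>-\infty$. If
$\Sigma\subset\R^6\times(0,\infty)$ is measurable, the monotonicity of $Q'$
gives
\begin{equation}\label{stack}
\Ca(f)\le\int_\Sigma Q'(\tau,L)\,d\tau\,dv\,dx\qquad\mbox{for}\quad
f(x,v)=|\{\tau:(x,v,\tau)\in\Sigma\}|,
\end{equation}
with equality if $\Sigma=\{\tau<f\}$.

Let $f_0$ be a spherically symmetric state with mass $M>0$, density
$\rho_0$, mass function $m_0$, and potential $U_0$. We call it a {\em
critical point\/} if there is $E_0\in\R$ such that for almost all $(x,v,\tau)$,
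\begin{equation}\label{EL}
\tau<f_0(x,v)\quad\Longleftrightarrow\quad
\varepsilon(x,v,\tau):=E-E_0+Q'(\tau,L)<0 .
\end{equation}
Then $f_0$ is a function of $E$ and $L$, and hence a steady state. We put
$W(\rho)=\frac12\|\rho-\rho_0\|^2$, so that $\dist=d+W$. Expanding the
square gives, for every state $f$ and any value of $E_0$,
\begin{equation}\label{expand}
\D(f)-\D(f_0)-E_0\,(M(f)-M)=d(f,f_0)-W(\rho_f).
\end{equation}

\begin{lemma}
Every minimizer is a critical point.
\end{lemma}

\pf Let $\Sigma_0=\{\tau<f_0\}$. The level sets of $E+Q'$ are null sets. If
no $E_0$ satisfies \eqref{EL}, there are therefore bounded, rotation
invariant sets $S\subset\Sigma_0$ and $S'\subset\Sigma_0^c$ of equal measure,
on which $E$ and $Q'$ are bounded, with $\int_{S'}(E+Q')<\int_S(E+Q')$. Let
$f\in\F_M$ belong to $\Sigma=(\Sigma_0\setminus S)\cup S'$ as in
\eqref{stack}. Then $d(f,f_0)<0$, and \eqref{expand} gives
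$\D(f)<\D(f_0)$. \QED

For a critical point the integrand of $d$ satisfies
\begin{equation}\label{dpos}
Q(f,L)-Q(f_0,L)+(E-E_0)(f-f_0)=\Bigl|\int_{f_0}^f|\varepsilon|\,d\tau\Bigr|
\ge(E-E_0)_+f .
\end{equation}
If $E_0<0$ we put $R=M/|E_0|$. Since $U_0\ge-M/r$, the density $\rho_0$
vanishes outside $B_R$, and $U_0-E_0\ge M/(2R)$ outside $B_{2R}$. Hence
\begin{equation}\label{tail}
\frac M{2R}\int_{|x|>2R}\rho_f\le d(f,f_0).
\end{equation}

We work in two settings. In setting (S), $Q$ is general and all states are
spherically symmetric. They are functions of $r=|x|$, $w=x\cdot v/r$, and
$L$, and $dv\,dx=4\pi^2dr\,dw\,dL$. In setting (I), $Q$ is isotropic and no
symmetry is assumed.

Of a {\em solution\/} we use only that the $f(t)$ are states, that
$\Ha(f(t))\le\Ha(f(0))$, and that $f(t)$ and $f(0)$ are equimeasurable. In
setting (S) this means equimeasurable in $(r,w)$ for almost every $L$. The
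classical solutions launched by states in $C^1_c(\R^6)$ have these
properties, and our results apply to all weak solutions which share them. By
\eqref{expand},
\begin{equation}\label{cons}
d(f(t),f_0)-W(\rho_{f(t)})\le d(f(0),f_0)-W(\rho_{f(0)}).
\end{equation}
In setting (I) the left hand side does not change when $f(t)$ is translated.

\section{Layers and Interpolation}

We treat each level set of a state $f$ as a separate gas, which we call a
layer. The layers have an index $\omega$, and we use the following notation.
\begin{itemize}
\item[(S)] $N=1$, $\omega=(\tau,L)$, $d\nu=4\pi^2d\tau\,dL$, $L_\omega=L$,
$V(r)=r$, and $n^f_\omega(r)=|\{w:f(r,w,L)>\tau\}|$.
\item[(I)] $N=3$, $\omega=\tau$, $d\nu=d\tau$, $L_\omega=0$,
$V(r)=\frac{4\pi}3r^3$, and $n^f_\omega$ is the symmetric decreasing
rearrangement of $x\mapsto|\{v:f(x,v)>\tau\}|$.
\end{itemize}
Let $n=(n_\omega(r))$ be any nonnegative measurable family. Define
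$f_n(x,v)$ as the measure of the set of $\tau$ for which $w$, respectively
$v$, lies in the centered ball of volume $n_\omega(r)$ in $\R^N$. We write
$\rho_n$, $K(n)$, $\Ha(n)$ for the quantities induced by the spherically
symmetric function $f_n$. With a constant $c_N>0$,
\[
K(n)=\iint\Bigl(c_Nn_\omega^{1+2/N}+\frac{L_\omega}{2r^2}\,n_\omega\Bigr)dV\,d\nu .
\]
Let $\A(f)$ be the set of all $n$ with $K(n)<\infty$ and
$\int n_\omega dV=\alpha_\omega:=\int n^f_\omega dV$ for almost all $\omega$.
This set is constant along solutions. By \eqref{stack},
\begin{equation}\label{class}
M(f_n)=M(f),\qquad\Ca(f_n)\le\Ca(f),\qquad n\in\A(f).
\end{equation}
The bathtub principle gives $K(n^f)\le K(f)$. Put $\tilde\rho_f=\rho_{n^f}$.
In setting (S), $\tilde\rho_f=\rho_f$. In setting (I) the mass of each layer
in a set $A\subset\R^3$ is at most the mass of the rearranged layer in the
centered ball of volume $|A|$. With \eqref{newton} and Riesz' inequality
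this gives
\begin{equation}\label{major}
m_{\rho_f}\le m_{\rho_f^*}\le m_{\tilde\rho_f},\qquad
P(\rho_f)\le P(\rho_f^*)\le P(\tilde\rho_f).
\end{equation}
So $\Ha(n^f)\le\Ha(f)$ in both settings. The central quantity in what
follows is the {\em excess energy}
\[
e(f):=\Ha(f)-\inf_{n\in\A(f)}\Ha(n)\in[0,\infty].
\]

We label the matter by the pairs $(\omega,a)$, $0<a<\alpha_\omega$, with the
measure $d\gamma=da\,d\nu$. The {\em radius function\/} of $n\in\A(f)$ is
$r(\omega,a)=\inf\{r:\int_0^rn_\omega dV\ge a\}$. Its distribution function
with respect to $\gamma$ is $m_{\rho_n}$. For spherically symmetric
$\rho\ge0$ let $s_\rho(m)=|\{s>0:m_\rho(1/s)>m\}|$. This is the reciprocal of
the radius which encloses the mass $m$, and it is $0$ beyond the total mass.
Then $P(\rho)=\int_0^\infty m\,s_\rho(m)\,dm$, and we define
\[
\Theta(\rho_1,\rho_2)^2=\int_0^\infty m\,
\Bigl(\sqrt{s_{\rho_1}(m)}-\sqrt{s_{\rho_2}(m)}\Bigr)^2dm .
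\]

\begin{lemma}\label{convex}
Let $n^1,n^2\in\A(f)$ have radius functions $r_1,r_2$ and finite potential
energy. For $0<\theta<1$ there is $n^\theta\in\A(f)$ whose radius function
is given by $r_\theta^{-2}=(1-\theta)r_1^{-2}+\theta r_2^{-2}$, and
\begin{align}
K(n^\theta)&\le(1-\theta)K(n^1)+\theta K(n^2),\label{Kconv}\\
\Ha(n^{1/2})&\le\tfrac12\Ha(n^1)+\tfrac12\Ha(n^2)
-\tfrac15\Theta(\rho_{n^1},\rho_{n^2})^2.\label{Hconv}
\end{align}
\end{lemma}

\pf An increasing function $y$ on an interval maps Lebesgue measure to an
absolutely continuous measure if and only if $y'>0$ a.e. The density $n$ of
the image then satisfies $n(y(a))\,y'(a)=1$ a.e. Let $z_i=r_i^{-2}$. Since
$\partial_az_1,\partial_az_2<0$ a.e., the same holds for $z_\theta$, and
$y=V(r_\theta(\omega,\cdot))$ defines $n^\theta_\omega$. As $V$ is a multiple
of $z^{-N/2}$, for each of the three families
\[
K(n)=\int\Bigl(c_N'\,\frac{z^{1+2/N}}{|\partial_az|^{2/N}}
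+\frac{L_\omega}2\,z\Bigr)d\gamma .
\]
The function $(z,p)\mapsto p\,(z/p)^{1+2/N}$ is convex for $z,p>0$, which
proves \eqref{Kconv}.

On pairs of labels, with the measure $\Gamma=\frac12\gamma\otimes\gamma$,
let $\sigma_i=\min(z_i,z_i')^{1/2}$, where the prime refers to the second
label. By Newton's theorem $P(\rho_{n^i})=\int\sigma_i\,d\Gamma$. The minimum
is concave, so $\sigma_{1/2}^2\ge(\sigma_1^2+\sigma_2^2)/2$. For $p,q>0$,
\[
\sqrt{\frac{p^4+q^4}2}-\frac{p^2+q^2}2
=\frac{(p-q)^2(p+q)^2/4}{\sqrt{(p^4+q^4)/2}+(p^2+q^2)/2}\ge\frac{(p-q)^2}5 .
\]
Hence
\[
P(\rho_{n^{1/2}})\ge\tfrac12P(\rho_{n^1})+\tfrac12P(\rho_{n^2})
+\frac15\int(\sqrt{\sigma_1}-\sqrt{\sigma_2})^2d\Gamma .
\]
With $\rho=\rho_{n^i}$ we have $\Gamma\{\sigma_i>s\}=\frac12m_\rho(1/s)^2$.
Thus $\sigma_i$ has the same distribution as $s_\rho$ under $m\,dm$. Both
functions $s_\rho$ are nonincreasing, so by the Hardy-Littlewood inequality
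the last integral is at least $\Theta^2$. \QED

To pass from $\Theta$ to the field energy we assume that for some
$\Lambda\ge1$,
\begin{equation}\label{Lambda}
r\,m_0'(r)\le\Lambda\,m_0(r)\qquad\mbox{for almost all }r>0 .
\end{equation}
If $\rho_0$ is nonincreasing, this holds with $\Lambda=3$. By \eqref{EL}
that is the case for every isotropic critical point.

\begin{lemma}\label{field}
Under \eqref{Lambda}, spherically symmetric densities $\rho_1,\rho_2\ge0$ of
finite mass and potential energy satisfy
\[
W(\rho_2)\le3\Bigl(\sqrt{W(\rho_1)}+\sqrt{2\Lambda}\,\Theta(\rho_1,\rho_2)\Bigr)^2 .
\]
\end{lemma}

\pf Write $\hat m=m_0(1/s)$ and $s_0=s_{\rho_0}$. For $m>0$ put
\[
\psi(m,s)=\frac{m\,|m-\hat m|}{\max(m,\hat m)},\qquad
B(m,s)=\Bigl|\int_{s_0(m)}^s\psi(m,s')\,ds'\Bigr| .
\]
Integrating $\psi$ over the region between the graphs of $s_0$ and $s_\rho$
in both orders, we get
\[
\widetilde W(\rho):=\int_0^\infty B(m,s_\rho(m))\,dm
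=\int_0^\infty\Bigl|\int_{\hat m}^{m_\rho(1/s)}\psi\,dm\Bigr|\,ds .
\]
With $D=|m_\rho(1/s)-\hat m|$, the inner integral has modulus $D^2/2$ if
$m_\rho\ge\hat m$ and $D^2/2-D^3/(3\hat m)$ otherwise. Since
$W(\rho)=\frac12\int D^2ds$, it follows that $W/3\le\widetilde W\le W$.

By \eqref{Lambda}, $s|\partial_s\psi|\le\Lambda(m-\psi)$, both for
$\hat m<m$ and for $\hat m>m$. Therefore
\[
|\partial_s(s\psi^2)|\le\psi^2+2\Lambda\psi\,(m-\psi)\le2\Lambda m\psi .
\]
At $s=s_0(m)$ either $s$ or $\psi$ vanishes, so $s\psi^2\le2\Lambda mB$.
This says that $y\mapsto B(m,y^2)^{1/2}$ has Lipschitz constant
$\sqrt{2\Lambda m}$. The triangle inequality in $L^2(dm)$ now gives
$\widetilde W(\rho_2)^{1/2}\le\widetilde W(\rho_1)^{1/2}+\sqrt{2\Lambda}\,\Theta$.
\QED

\begin{corollary}\label{move}
Assume \eqref{Lambda}. In either setting, a solution with
$e=e(f(0))<\infty$ satisfies
\[
W(\tilde\rho_{f(t)})\le3\Bigl(\sqrt{W(\tilde\rho_{f(0)})}+\sqrt{10\Lambda e}\Bigr)^2 .
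\]
\end{corollary}

\pf Both $n^{f(0)}$ and $n^{f(t)}$ lie in $\A(f(0))$ and have energy at most
$\Ha(f(0))$. Every element of $\A(f(0))$ has energy at least $\Ha(f(0))-e$.
So \eqref{Hconv} gives $\Theta^2\le5e$, and Lemma~\ref{field} applies. \QED

\section{Isotropic Minimizers of $\D$}

In this section $Q$ is isotropic, $f_0$ is a minimizer, $P_0=P(\rho_0)$, and
$C$ denotes absolute constants. We put $\bar\rho(r)=m_0(r)/r^3$ and
$G(f)=\iint[Q(f)+(E-E_0)f]$. By \eqref{dpos}, $G(f)-G(f_0)=d(f,f_0)\ge0$
for states of any mass.

\begin{lemma}\label{cusp}
\begin{itemize}
\item[(a)] $\D_M\le0$ and $E_0M=\D_M-\frac23P_0$. In particular $E_0<0$,
$P_0\le\frac32M^2/R$, and $G(f_0)=-P_0/3$.
\item[(b)] There is an absolute constant $C_0$ such that
\begin{equation}\label{slow}
\bar\rho(r)\le C_0\,(r'/r)^{1/10}\,\bar\rho(r'),\qquad0<r<r'\le R .
\end{equation}
\end{itemize}
\end{lemma}

\pf (a) Take $f\in\F_M$ constant on a product of a small ball in $v$ and a
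large ball in $x$, with a small value. Since $Q'(0+)=0$, this makes $J(f)$
as small as we please, so $\D_M\le0$. The function
\[
\kappa\mapsto G\bigl(f_0(\kappa^{-1/3}x,v)\bigr)
=\kappa\Bigl(J(f_0)-E_0M+\int U_0(\kappa^{1/3}x)\rho_0(x)\,dx\Bigr)
\]
is minimal at $\kappa=1$. Since $\int U_0\rho_0=-2P_0$ and
$\int rU_0'\rho_0=P_0$, this gives $E_0M=J(f_0)-\frac53P_0$.

(b) We use the quadratic form
\[
S(\xi)=\int_0^\infty\frac{m_0^2}{r^2}\Bigl(\xi'^2-\frac{2\xi^2}{r^2}\Bigr)dr .
\]

{\em The second variation.} Let $\xi\in C_c^\infty(0,\infty)$ satisfy
\begin{equation}\label{constraint}
\int_0^\infty\rho_0\,(r^2\xi)'\,dr=0 .
\end{equation}
We claim that $S(\xi)\ge0$. For small $|h|$ let $T_h$ be the radial
diffeomorphism with $T_h(r)^3=r^3+3hr^2\xi(r)$, and let
$f_h(x,v)=f_0(T_h^{-1}x,v)$, with density $\rho_h$. Both $M(f_h)$ and
$J(f_h)$ are affine in $h$, and $f_h\in\F_M$ by \eqref{constraint}. Write
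$\{\rho_0>t\}=B_{r_t}$ up to a null set, and put $\phi=m_0\xi/r^2$ and
\[
X=4\pi\int_0^\infty(m_0\xi^2)(r_t)\,dt=\int_0^\infty\frac{m_0'}{r^2}\,(m_0\xi^2)'\,dr .
\]
The volume of $B_{r_t}$ changes by exactly $4\pi hr_t^2\xi(r_t)$, and only a
bounded range of $t$ is affected. Taylor expansion in the volume gives, for
some $c\in\R$,
\[
\int U_0(\rho_h-\rho_0)=ch+\tfrac12Xh^2+o(h^2),\qquad
\int\phi\,(\rho_h-\rho_0)=Xh+o(h).
\]
Completing the square gives
$W(\rho_h)\ge h\int\phi(\rho_h-\rho_0)-\frac{h^2}2\int r^2\phi'^2dr$. We insert
this into
\[
0\le\D(f_h)-\D(f_0)=J(f_h)-J(f_0)+\int U_0(\rho_h-\rho_0)-W(\rho_h)
\]
and add the results for $h$ and $-h$. This yields
\[
0\le\int r^2\phi'^2dr-X
=\int\Bigl(\frac{m_0^2\xi'^2}{r^2}+\frac{4m_0^2\xi^2}{r^4}
-\frac{2(m_0^2\xi^2)'}{r^3}\Bigr)dr=S(\xi).
\]

{\em A negative direction.} Since $m_0^2/r^2$ is integrable, $S$ is defined
for Lipschitz functions with $\xi(0)=0$. It is continuous under
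approximations whose derivatives converge boundedly a.e. By (a),
\[
\int_0^R\frac{m_0^2}{r^2}\,dr=2P_0-\frac{M^2}R\le\frac{2M^2}R .
\]
So one of the radii $r_*=4^{-j}R$, $j=1,\ldots,6$, satisfies
$\int_{r_*}^{4r_*}m_0^2r^{-2}dr\le M^2/(3R)$. For
$\xi=(\min(r,R)-r_*)_+$ the integrand of $S$ is negative on $(4r_*,R)$, and
\[
S(\xi)\le\frac{M^2}{3R}-\frac23\,\frac{M^2(R-r_*)^2}{R^3}
\le\Bigl(\frac13-\frac38\Bigr)\frac{M^2}R<0 .
\]
Thus $S$ is negative on some element of $C_c^\infty(r_*,\infty)$. If it were
also negative on an element of $C_c^\infty(0,r_*)$, a nontrivial combination
of the two would satisfy \eqref{constraint} and have $S<0$. Hence
$S(\xi)\ge0$ for all Lipschitz $\xi$ which vanish at $0$ and on
$[r_*,\infty)$.

{\em Conclusion.} Let $2r_1\le r_2\le r_*$, and take the Agmon type function
\[
\xi(r)=\min\bigl(r/r_1,(r/r_1)^{-7/5}\bigr)\,\min\bigl(1,(2-2r/r_2)_+\bigr).
\]
As $(7/5)^2<2$, the integrand of $S$ is negative on $(r_1,r_2/2)$. Since
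$\bar\rho$ is nonincreasing, $S(\xi)\ge0$ gives
\[
\frac{m_0(r_1)^2}{5r_1^3}\le\int_0^{r_1}\frac{m_0^2}{r^2r_1^2}\,dr
\le C\,\frac{m_0(r_2)^2}{r_2^3}\Bigl(\frac{r_1}{r_2}\Bigr)^{14/5}.
\]
This is \eqref{slow} for $r_1,r_2$. The general case follows because
$r_*\ge4^{-6}R$ and
$\lambda^{-3}\bar\rho(r)\le\bar\rho(\lambda r)\le\bar\rho(r)$ for
$\lambda\ge1$. \QED

\begin{lemma}\label{excess}
In setting (I), $e(f)\le C\dist(f,f_0)$ for every state with $M(f)\le2M$.
\end{lemma}

\pf Write $d=d(f,f_0)$, $W=W(\rho_f)$, and $M'=M(f)$; we may assume $M'>0$.
Let $\chi=\min(1,(3-r/R)_+)$. Then
$|\int\chi(\rho_f-\rho_0)|\le C\sqrt{RW}$, and by \eqref{tail},
$\int(1-\chi)\rho_f\le\min(2M,2Rd/M)$. Hence
\begin{equation}\label{mass}
(M'-M)^2/R\le C\,(d+W).
\end{equation}
Let $\kappa=M/M'$ and $n\in\A(f)$. The function
$f_n(\kappa^{1/3}x,\kappa^{-2/3}v)$ lies in $\F_M$, so by \eqref{class},
\begin{equation}\label{scaled}
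\kappa\,\Ca(f)+\kappa^{7/3}\Ha(n)\ge\D_M .
\end{equation}
If $\kappa>2$, then $\Ha(n)\ge\D_M-\Ca(f)$, because $\D_M\le0$. In this case
$e(f)\le\D(f)-\D_M\le d+M^2/R$ by \eqref{expand}, and \eqref{mass} gives the
assertion.

Now let $1/2\le\kappa\le2$. From \eqref{scaled}, \eqref{expand},
Lemma~\ref{cusp}(a), and $\kappa^{7/3}-\kappa\ge\frac43(\kappa-1)$ we obtain
\begin{align*}
\kappa^{7/3}e(f)&\le\kappa(d-W)+(\kappa^{7/3}-\kappa)\Ha(f)+\tfrac23(\kappa-1)P_0\\
&\le2d+C|\kappa-1|\,\Bigl(|K(f)-\tfrac12P_0|+|P(\rho_f)-P_0|\Bigr).
\end{align*}
Here $|P(\rho_f)-P_0|\le2\sqrt{P_0W}+W$. For $|h|\le1/2$ the inequality
$G(f(x,v/\sqrt{1-h}))\ge G(f_0)=-P_0/3$ reads
\[
hK(f)\le d+\tfrac13P_0\bigl((1-h)^{-3/2}-1\bigr)\le d+\tfrac12P_0h+CP_0h^2 .
\]
Taking $h=\pm(\kappa-1)/2$ we arrive at $e(f)\le C(d+W+(\kappa-1)^2P_0)$.
The last term is controlled by Lemma~\ref{cusp}(a) and \eqref{mass}. \QED

\section{A Remainder Term in Riesz' Inequality}

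\begin{lemma}\label{riesz}
Let $\rho_0=\rho_0^*$ have mass $M$, vanish outside $B_R$, and satisfy
\eqref{slow} with some constant $C_0$. For every integrable $\rho\ge0$ with
$\|\rho^*\|<\infty$ there is $a\in\R^3$ such that
\[
\|\rho(\cdot+a)-\rho_0\|^2\le C\Bigl(\|\rho^*\|^2-\|\rho\|^2
+\|\rho^*-\rho_0\|^2+\frac MR\int_{|x|>2R}\rho^*\Bigr),
\]
where $C$ depends only on $C_0$.
\end{lemma}

\pf By scaling we may take $M=R=1$. Let $\epsilon$ denote the bracket. By
\eqref{slow}, $\|\rho_0\|\le C$, so
$\|\rho-\rho_0\|\le\|\rho^*\|+\|\rho_0\|\le\sqrt\epsilon+C$. We may therefore
assume that $\epsilon$ is small. By \eqref{newton},
$|m_{\rho^*}(r)-1|\le3\sqrt\epsilon$ for some $r\in[2,3]$, so the mass $M'$
of $\rho$ lies in $[1/2,2]$. It suffices to prove
$\|\rho^*-\rho\|^2\le C\epsilon$ after a translation of $\rho$.

{\em Step 1: The center.} Following \cite{YY} we split a truncated quadratic
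off the Newtonian kernel. Let $k_\ell(x)=\min(|x|,\ell)^2$. For $k=k_5-k_4$
and for $k=k_{10}$ the kernel $1/|x|+k/2000$ is radially nonincreasing, and
Riesz' inequality gives
\[
\iint k(x-y)\rho(x)\rho(y)\le\iint k(x-y)\rho^*(x)\rho^*(y)+2000\,\epsilon .
\]
For the first kernel the right hand side is at most $C\epsilon$, since
$\rho^*$ has mass at most $\epsilon$ outside $B_2$. So there is a ball of
radius $5$ outside which $\rho$ has mass at most $C\epsilon$. Let $\rho_1$
be the restriction of $\rho$ to this ball, and translate $\rho$ so that
$\rho_1$ has barycenter $0$. The second kernel gives
\[
2(M'-C\epsilon)\int|x|^2\rho_1\le\iint k_{10}(x-y)\rho_1(x)\rho_1(y)
\le2M'\int_{B_2}|x|^2\rho^*+C\epsilon .
\]
Let $p=|x|^2$ on $B_2$ and $p=12-16/|x|$ elsewhere. Then
$0\le p\le\min(|x|^2,12)$, so
$\int p\rho\le\int|x|^2\rho_1+C\epsilon\le\int p\rho^*+C\epsilon$. Since
$12-p$ is a positive multiple of $|\cdot|^{-1}*1_{B_2}$, this means
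\begin{equation}\label{center}
\langle1_{B_2},\rho^*-\rho\rangle\le C\epsilon .
\end{equation}

{\em Step 2: Two level sets.} For $t>0$ let $A_t=\{\rho>t\}$, let
$A_t^*=B_{r_t}$ have the same volume, and put
\[
u_t=1_{A_t^*}-1_{A_t},\qquad b(s,t)=\langle1_{A_s^*},u_t\rangle,\qquad
y(t)=b(t,t).
\]
Then $\rho^*-\rho=\int_0^\infty u_t\,dt$ and $m_{u_t}\ge0$. By
\eqref{newton}, $b\ge0$, and $y(t)\le b(s,t)$ for $s<t$. In particular
$\int t\,y(t)\,dt\le\|\rho^*\|^2<\infty$. By Riesz' inequality,
\begin{equation}\label{delta}
\delta(s,t):=\langle1_{A_s^*},1_{A_t^*}\rangle-\langle1_{A_s},1_{A_t}\rangle
=b(s,t)+b(t,s)-\langle u_s,u_t\rangle\ge0,
\end{equation}
and $\iint\delta\le\epsilon$.

For $0<\lambda<2$ let $\langle\cdot,\cdot\rangle_\lambda$ be the form with
kernel $|x|^{-\lambda}$, and let $V_\lambda=|\cdot|^{-\lambda}*1_{B_1}$. This
function is radially decreasing, bounded, and Lipschitz. So
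\[
|V_\lambda(r)-V_\lambda(1)|\le C_\lambda\min(|r-1|,1)\le C_\lambda'|V_1(r)-V_1(1)| .
\]
If $r_t=1$, then Riesz' inequality and $\int u_t=0$ give
\[
\langle u_t,u_t\rangle_\lambda\le2\langle1_{B_1},u_t\rangle_\lambda
=2\int|V_\lambda-V_\lambda(1)|\,|u_t|\le2C_\lambda'\,y(t).
\]
By scaling, $\langle u_t,u_t\rangle_\lambda\le2C'_\lambda r_t^{1-\lambda}y(t)$
whenever $r_t>0$. The Fourier transform of $|x|^{-\lambda}$ is a positive
multiple of $|\xi|^{\lambda-3}$, so the Cauchy-Schwarz inequality yields
\begin{equation}\label{orth}
\langle u_s,u_t\rangle^2\le C\langle u_s,u_s\rangle_{3/2}\langle u_t,u_t\rangle_{1/2}
\le C\,(r_t/r_s)^{1/2}\,y(s)\,y(t).
\end{equation}
For $s<t$ we have $y(t)\le b(s,t)\le\delta(s,t)+\langle u_s,u_t\rangle$, and
therefore
\begin{equation}\label{rec}
y(t)\le2\delta(s,t)+C\,(r_t/r_s)^{1/2}\,y(s),\qquad s<t,\ r_t>0 .
\end{equation}

{\em Step 3: Exceptional levels.} By \eqref{slow} we can fix $q\ge2$ such
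that $m_0(qr)\ge2m_0(r)$ for $qr\le1$. Since $t|A_t|\le2$, we can fix $T$
such that $2qr_t\le1$ for $t>T$. Let $C_1=50q^3$, and call $t$ regular,
$t\in\mathcal R$, if
\[
t>T,\qquad r_t>0,\qquad C_1^{-1}\le t/\bar\rho(r_t)\le C_1 .
\]
We claim that
\begin{equation}\label{exc}
\Bigl\|\int_{\mathcal R^c}u_t\,dt\Bigr\|^2+\int_{\mathcal R^c}t\,y(t)\,dt\le C\epsilon .
\end{equation}
By \eqref{delta}, \eqref{newton}, and \eqref{center}, the levels $t\le T$
contribute at most a multiple of
\[
\int_0^T\!\!\int_0^Tb(s,t)\,ds\,dt\le\langle\min(\rho^*,T),\rho^*-\rho\rangle
\le C\langle1_{B_2},\rho^*-\rho\rangle\le C\epsilon .
\]
Let $\mathcal B$ be the set of non-regular $t>T$ with $r_t>0$. Put
\[
D(r)=|m_{\rho^*}(r)-m_0(r)|,\qquad h(r)=(D(r)+D(qr))/r^3 ,
\]
so that $\int h^2r^4dr\le C\epsilon$ by \eqref{newton}. If
$t>C_1\bar\rho(r_t)$ and $r_t/2<r<r_t$, then
$m_{\rho^*}(r)\ge\frac{4\pi}3tr^3$ and $m_0(r)\le8tr^3/C_1$. If
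$t<\bar\rho(r_t)/C_1$ and $r_t<r<2r_t$, then
\[
m_{\rho^*}(qr)-m_{\rho^*}(r)\le\tfrac{4\pi}3q^3tr^3,\qquad
m_0(qr)-m_0(r)\ge m_0(r)\ge\tfrac18C_1tr^3 .
\]
In both cases $h(r)\ge t$. Hence $r_t^5\le C\int_{\{h\ge t\}}r^4dr$ for
$t\in\mathcal B$, and
\[
\int_{\mathcal B}t\,r_t^5\,dt\le C\int h^2r^4dr\le C\epsilon .
\]
Moreover $y(t)\le Cr_t^5$, and for $s<t$, by Young's inequality,
\[
\langle u_s,u_t\rangle\le2\langle1_{A_s^*},1_{A_t^*}\rangle\le Cr_s^2r_t^3
\le C\bigl((s/t)^{5/4}r_s^5+(t/s)^{5/6}r_t^5\bigr).
\]
The integral of this over $s<t$ in $\mathcal B$ is at most
$C\int_{\mathcal B}t\,r_t^5dt$. This proves \eqref{exc}.

{\em Step 4: Regular levels.} For regular $s<t$, \eqref{slow} gives
$t/s\le C(r_s/r_t)^{1/10}$, that is, $(r_t/r_s)^{1/2}\le C(s/t)^5$. For
arbitrary $s<t$ we still have $r_t\le r_s$. Let $0<\theta<1/2$, and integrate
\eqref{rec} over $t\in\mathcal R$ and $\theta t<s<2\theta t$:
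\[
\theta\int_{\mathcal R}t\,y(t)\,dt\le2\epsilon+C\theta^4\int_{\mathcal R}s\,y(s)\,ds
+\frac C\theta\int_{\mathcal R^c}s\,y(s)\,ds .
\]
For $\theta$ small this and \eqref{exc} give
$\int_{\mathcal R}t\,y(t)\,dt\le C\epsilon$. By \eqref{orth},
$\langle u_s,u_t\rangle\le C(y(t)+(s/t)^5y(s))$ for regular $s<t$. Hence
\[
\Bigl\|\int_{\mathcal R}u_t\,dt\Bigr\|^2\le C\int_{\mathcal R}t\,y(t)\,dt\le C\epsilon ,
\]
and together with \eqref{exc} this proves the lemma. \QED

\section{Dynamical Stability}

We begin with the situation considered in \cite{GR1}.

\begin{theorem}\label{sym}
Let $Q$ satisfy the assumptions of Section~2, and let $f_0$ be any minimizer
of $\D$ in $\F_M$ with \eqref{Lambda}. Then every spherically symmetric
solution with $f(0)\in\F_M$ satisfies
\[
\dist(f(t),f_0)\le(4+60\Lambda)\,\dist(f(0),f_0),\qquad t\ge0 .
\]
\end{theorem}

\pf Let $\epsilon=\D(f(0))-\D_M$ and $W_t=W(\rho_{f(t)})$. By \eqref{expand},
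$\dist(f(0),f_0)=\epsilon+2W_0$, and by \eqref{cons},
$\dist(f(t),f_0)\le\epsilon+2W_t$. By \eqref{class} and minimality,
$e(f(0))\le\epsilon$. Corollary~\ref{move} and the Cauchy-Schwarz inequality
give
\[
2W_t\le6\bigl(\sqrt{W_0}+\sqrt{10\Lambda\epsilon}\bigr)^2
\le(3+60\Lambda)(2W_0+\epsilon),
\]
and the assertion follows. \QED

\noindent{\bf Remark:} If $Q'$ is nondecreasing in $L$, then $\rho_0$ is
nonincreasing by \eqref{EL}, and the constant is $184$. Under (Q1)--(Q5) of
\cite{GR1} some finite $\Lambda$ always exists. Indeed, (Q1) gives
$\rho_0\le C(1+|U_0|^3)$, and $U_0\in L^{12}$ by \cite[Lemma~2]{GR1}. So
$U_0$ and $\rho_0$ are continuous. Moreover $\rho_0$ has compact support,
and $\rho_0(0)>0$ by (Q4).
\medskip

We now drop the symmetry.

\begin{lemma}\label{general}
In setting (I) let $f_0$ be a critical point with $E_0<0$ which satisfies
\eqref{slow}. For every solution and every $t\ge0$ there is $a\in\R^3$ with
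\[
\dist\bigl(f(t,\cdot+a,\cdot),f_0\bigr)\le C\,\bigl(\dist(f(0),f_0)+e(f(0))\bigr),
\]
where $C$ depends only on $C_0$.
\end{lemma}

\pf Let $e=e(f(0))<\infty$ and $\epsilon=\dist(f(0),f_0)+e$. Write $f=f(t)$,
$\rho=\rho_f$, $\tilde\rho=\tilde\rho_f$. We have
\[
\Ha(f)-e\le\Ha(f(0))-e\le\Ha(n^f)\le\Ha(f)+P(\rho)-P(\tilde\rho).
\]
With \eqref{major} and \eqref{newton} this gives
\begin{equation}\label{deficit}
P(\rho^*)-P(\rho)\le P(\tilde\rho)-P(\rho)\le e,\qquad
\tfrac12\|\tilde\rho-\rho^*\|^2\le P(\tilde\rho)-P(\rho^*)\le e .
\end{equation}
Also $\langle\tilde\rho,\rho_0\rangle\ge\langle\rho,\rho_0\rangle$, so
$W(\tilde\rho)\le W(\rho)+e$. We use the last inequality at time $0$ and
apply Corollary~\ref{move} with $\Lambda=3$. This gives
$W(\tilde\rho)\le C\epsilon$ at time $t$, and then $W(\rho^*)\le C\epsilon$ by
\eqref{deficit}.

To bound the tail of $\rho^*$ we use the reduced integrand of \cite{R2},
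\[
\Phi(\sigma)=\inf\Bigl\{\int\bigl(Q(g)+\tfrac12|v|^2g\bigr)dv:\
g=g(v)\ge0,\ \int g\,dv=\sigma\Bigr\}.
\]
By \eqref{dpos}, for almost every $x$ and all $\sigma\ge0$,
\[
(U_0-E_0)_+\sigma\le\Phi(\sigma)+(U_0-E_0)\sigma-\int\bigl[Q(f_0)+(E-E_0)f_0\bigr]dv .
\]
We put $\sigma=\rho^*(x)$ and integrate. Since
$\int\Phi(\rho^*)=\int\Phi(\rho)\le J(f)$ and $P(\rho)\le P(\rho^*)$,
\[
\frac M{2R}\int_{|x|>2R}\rho^*\le d(f,f_0)-\langle\rho^*-\rho,\rho_0\rangle
\le d(f,f_0)-W(\rho)+W(\rho^*).
\]
By \eqref{cons} this is at most $C\epsilon$. Lemma~\ref{riesz} now provides
$a$ with $W(\rho(\cdot+a))\le C\epsilon$. Finally $\dist=(d-W)+2W$, and for
the translated state $d-W\le\epsilon$ by \eqref{cons}. \QED

\begin{theorem}\label{iso}
There is an absolute constant $C$ with the following property. Let $Q$ be
convex and isotropic, let $M>0$, and let $f_0$ be any minimizer of $\D$ in
$\F_M$. Let $f$ be a solution of mass at most $2M$, with no symmetry assumed.
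Then for every $t\ge0$ there is $a(t)\in\R^3$ such that
\[
\dist\bigl(f(t,\cdot+a(t),\cdot),f_0\bigr)\le C\,\dist(f(0),f_0).
\]
\end{theorem}

\pf By Lemma~\ref{cusp}, Lemma~\ref{general} applies with an absolute $C_0$.
Lemma~\ref{excess} bounds $e(f(0))$. \QED

The translations are needed because $f_0$ can be set in uniform motion. No
step of the proof uses compactness, so $C$ could be computed. We have not
tried to optimize it.

\section{Other Steady States; Two Counterexamples}

Let $f_0=F(E,L)$ be a bounded steady state, where $F$ is nonincreasing in
$E$ and has cut-off energy $E_0<0$. Redefine $F=\infty$ for $E<\min U_0$.
Then $f_0$ is a critical point for
$Q'(\tau,L)=\inf\{\eta>0:F(E_0-\eta,L)>\tau\}$, though in general not a
minimizer. For bounded data the linear estimate survives. In setting (I) the
next theorem covers all steady states treated in \cite{LMR3,Le}.

\begin{theorem}\label{bounded}
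Let $f_0$ be a bounded critical point with $E_0<0$ and
$\liminf_{r\to0}m_0(r)/r^3>0$; the last condition is automatic for isotropic
$Q$. For every $A>0$ there is $C=C(f_0,A)$ such that \eqref{main} holds for
all solutions in setting (S) or (I) with $f(0)\le A$ and $M(f(0))\le A$. In
setting (S) one can take $a=0$.
\end{theorem}

\pf Since $\rho_0\in L^1\cap L^{5/3}$, the potential $U_0$ is bounded, and
hence so is $\rho_0$. Thus \eqref{Lambda} and \eqref{slow} hold with
constants depending on $f_0$. By Corollary~\ref{move}, \eqref{cons}, and
Lemma~\ref{general} it suffices to prove $e(f)\le Cd(f,f_0)$ for $f=f(0)$.
We may assume $f_0\le A$.

As in \cite{LMR2,LMR3}, let $g$ be the rearrangement of $f$ whose level sets
are of the form $\{E<E_\omega\}$. The set $\{E<0\}$ has infinite measure,
also for fixed $L$, so $E_\omega<0$ and $\rho_g\le C$. We have $g=f_{n^g}$.
By the bathtub principle, $\iint Eg\le\iint Ef_n$ for $n\in\A(f)$, and
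$d_g:=d(g,f_0)\le d(f,f_0)$.

We first estimate $D=|m_{\rho_g}-m_0|$. Along an orbit in $U_0$ the quantity
$p=rw$ satisfies $\ddot p=-(4\pi\rho_0+m_0/r^3)\,p$, and the coefficient has a
positive lower bound in $B_{2R}$. By Sturm's comparison theorem an orbit
with $E<0$ and $L>0$ spends at most the time $C$ in $B_{2R}$ during one
radial period. For fixed $L$ the level sets of $E<0$ are single closed
orbits, since $rm_0$ increases, and $dr\,dw=dE\,dt$. Also $L\le Cr^2$ where
$|x|<r$ and $E<0$. Therefore
\[
\bigl|\{(x,v,\tau):|x|<r,\ E<0,\ \tau<A,\ |\varepsilon|<\eta\}\bigr|\le Cr^2\eta,
\qquad r\le2R .
\]
By \eqref{dpos}, $D(r)\le d_g/\eta+Cr^2\eta$ for every $\eta>0$, so
$D(r)^2\le Cr^2d_g$ for $r\le2R$. With \eqref{tail} and the bound on the
mass we get $D(r)^2\le C\min(d_g,1)$ for $r>2R$, and
\begin{equation}\label{gest}
W(\rho_g)+\int\frac{D^2}{r\,m_0}\,\rho_g\,dx\le Cd_g .
\end{equation}

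Let $n\in\A(f)$; its potential energy is finite since $f_n\le A$. We apply
Lemma~\ref{convex} with $n^1=n^g$ and $n^2=n$. From
$\iint Eg\le\iint Ef_{n^\theta}$ and \eqref{Kconv},
\[
K(n)-K(g)\ge-\frac1\theta\int\bigl(U_0(r_\theta)-U_0(r_1)\bigr)d\gamma .
\]
As a function of $z=r^{-2}$ the potential $U_0$ is convex, with derivative
$-rm_0/2$. By monotone convergence the right hand side tends to
$\frac12\int r_1m_0(r_1)(r_2^{-2}-r_1^{-2})\,d\gamma$ as $\theta\to0$. Put
$s=s_{\rho_g}(m)$, $s'=s_{\rho_n}(m)$, and $\hat m=m_0(1/s)$. Then $\hat m/s$
and $s'^2$ are oppositely ordered, and the Hardy-Littlewood inequality gives
\begin{align*}
\Ha(n)-\Ha(g)&\ge\int_0^{M(f)}\Bigl(\frac{\hat m}{2s}(s'^2-s^2)-m(s'-s)\Bigr)dm\\
&\ge-\int_0^{M(f)}\frac{s\,(m-\hat m)^2}{2\hat m}\,dm
=-\frac12\int\frac{D^2}{r\,m_0}\,\rho_g\,dx .
\end{align*}
By \eqref{expand}, $\Ha(f)-\Ha(g)\le d(f,f_0)+W(\rho_g)$. Now \eqref{gest}
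gives $e(f)\le Cd(f,f_0)$. \QED

It is natural to ask whether the constant in Theorem~\ref{sym} can be made
absolute as well, and whether the bound on $f(0)$ in Theorem~\ref{bounded}
can be dropped. Both answers are negative.

\begin{theorem}
\begin{itemize}
\item[(a)] There is no constant $C_*$ such that
$\dist(f(t),f_0)\le C_*\dist(f(0),f_0)$ for all $Q$ with (Q1)--(Q5), all
minimizers $f_0\in\F_1$, and all data in $C^1_c(\R^6)\cap\F_1$.
\item[(b)] Let $Q=f^{1+1/\mu}$ with $3/2<\mu<7/2$, and let $f_0$ be the
corresponding compactly supported polytrope of mass $1$, cf.\ \cite{BFH}.
For no constant $C$ does \eqref{main} hold for all weak solutions in $\F_1$
with the properties listed in Section~2.
\end{itemize}
\end{theorem}

\pf (a) Let $Q_k=\psi_k(L)f^{9/5}$, $k\ge2$, where $\psi_k$ is smooth and
nonincreasing, $\psi_k=k$ for $L\le1-1/k$, and $\psi_k=1/k$ for $L\ge1$.
Conditions (Q1)--(Q5) hold with $\mu_1=\mu_2=\mu_3=5/4$. By
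\cite[Theorems 1, 2]{GR1} there is a minimizer
$f_k=c_k(L)(E_k-E)_+^{5/4}\in\F_1$, with
$E_k=\frac95\Ca(f_k)+K(f_k)-2P(\rho_{f_k})$. It lies in $C^1_c(\R^6)$.

These minimizers converge to a thin shell. Trial functions concentrated near
$(r,w,L)=(2,0,1)$ in $\{L\ge1\}$ show that $\limsup\D(f_k)\le-1/8$. Split
$f_k=f'+f''$, where $f'$ is the part with $L\le1-1/k$, and let
$s=s_{\rho_{f''}}$. The standard interpolation inequality gives
\[
P(\rho_{f'})\le C\,\|f'\|_1^{3/4}\|f'\|_{9/5}^{3/4}K(f')^{1/2}
\le Ck^{-5/12}J(f_k)^{11/12}.
\]
Since $s$ is nonincreasing, $P(\rho_{f''})=\int_0^1ms\,dm\le\frac12\int_0^1s\,dm$,
while $K(f'')\ge\frac12(1-1/k)\int_0^1s^2dm$. As $\D(f_k)<0$, it follows that
$J(f_k)$ is bounded and that
\[
\D(f_k)\ge\Ca(f_k)+\frac12\int_0^1\bigl(s-\tfrac12\bigr)^2dm-\frac18-o(1).
\]
Thus $\Ca(f_k)\to0$ and $s\to1/2$ in $L^2(0,1)$. Consequently $M(f')\to0$,
$P(\rho_{f_k})\to1/4$, $K(f_k)\to1/8$, and $E_k\to-3/8$. For large $k$ we
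have $R=1/|E_k|<3$, and $I_k:=\int r^2\rho_{f_k}\to4$.

Suppose that $C_*$ exists; from now on $C$ depends only on $C_*$. Let $f$ be
the solution with $f(0)=f_k(x,v-hx)$, $0<h<1$. Then
$\dist(f(0),f_k)=h^2I_k/2$, so $\dist(f(t),f_k)\le Ch^2$. The function
$I(t)=\int r^2\rho_{f(t)}$ satisfies $\dot I(0)=2hI_k$ and
$\ddot I=4\Ha+2P$. The last expression vanishes for $f_k$, so
$|\ddot I|\le Ch$. Hence there is $t_1\in(0,1]$, depending only on $C_*$,
with $I(t_1)\ge I_k+ht_1$ for large $k$.

On the other hand, for $L\ge1-1/k$ and $r\ge2$,
\[
E-E_k\ge\frac1{2r^2}-\frac1r+\frac38-o(1)\ge\frac12\Bigl(\frac12-\frac1r\Bigr)-o(1).
\]
The mass with $L<1-1/k$ is conserved and tends to $0$. So \eqref{dpos} gives
$\int(\frac12-\frac1r)_+\rho_{f(t_1)}\le Ch^2+o(1)$. For $r\ge3$ we have
$E-E_k\ge|v|^2/2$. Hence $Y(t)=\int(r-3)_+^2\rho_{f(t)}$ satisfies $Y(0)=0$
and $|\dot Y|\le Ch\sqrt Y$, which gives $Y(t_1)\le Ch^2$. Since
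$r^2\le4+C(\frac12-\frac1r)_++C(r-3)_+^2$, we obtain
$I(t_1)\le4+Ch^2+o(1)$. Letting $k\to\infty$ yields $ht_1\le Ch^2$, which is
false for small $h$.

(b) We use the solutions of Kurth \cite{K}. Let
$F=\frac3{4\pi^3}(1-|x|^2-|v|^2+L)^{-1/2}$ where the bracket is positive and
$L<1$, and $F=0$ elsewhere. Its density is $\frac3{4\pi}1_{B_1}$. The bracket
equals $(1-r^2)(1-L/r^2)-w^2$, which shows that $F\in L^p$ for $1\le p<2$.
For $0<\ell<1$,
\[
f(t,x,v)=\ell^{-3/2}F\Bigl(\frac xb,\frac{bv-\dot bx}{\sqrt\ell}\Bigr),\qquad
\ddot b=\frac\ell{b^3}-\frac1{b^2},\quad b(0)=1,\ \dot b(0)=0,
\]
is a weak solution in $\F_1$ with the properties listed in Section~2.
Initially $K$ and $P$ are bounded independently of $\ell$, and
$\Ca=c\,\ell^{-3/(2\mu)}$, so $\dist(f(0),f_0)=O(\ell^{-3/(2\mu)})$. The
radius $b$ later reaches the value $\ell/(2-\ell)$. At that time
$P=3/(5b)\ge3/(5\ell)$, so for small $\ell$ every translate has distance at
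least $1/(2\ell)$ from $f_0$. Since $\mu>3/2$, the ratio of the two distances
is unbounded as $\ell\to0$. \QED

Perturbations without symmetry of minimizers which do depend on $L$ are not
covered by any of these results, since $\Ca$ is then no longer conserved.

\end{document}
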